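\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\capa}{\operatorname{cap}_2}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\esssup}{\operatornamewithlimits{ess\,sup}}

\begin{document}

\title[A short proof of global higher integrability]{A short proof of global higher integrability for parabolic quasiminimizers in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masson and Parviainen showed that the upper gradient of a parabolic quasiminimizer of quadratic growth, in a doubling metric measure space with a Poincar\'e inequality, is integrable to a power above two up to the initial and lateral boundary. We give a shorter proof. It uses neither the self-improvement of uniform thickness nor a hole filling iteration, and a single reverse H\"older inequality covers the interior, initial and lateral cylinders.
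\end{abstract}
\maketitle

\section{Introduction}

A function $u$ solves the heat equation $\partial_tu=\Delta u$ in a Euclidean cylinder $\Om\times(0,T)$ precisely when
\[
2\int_{\{\phi\neq0\}}u\,\partial_t\phi\,dx\,dt+\int_{\{\phi\neq0\}}|\nabla u|^2\,dx\,dt
\le K\int_{\{\phi\neq0\}}|\nabla(u+\phi)|^2\,dx\,dt
\]
holds with $K=1$ for all test functions $\phi$. Admitting any $K\ge1$ leads to the parabolic quasiminimizers of Wieser \cite{Wie}. Gradients enter only through their length, so the definition carries over to metric measure spaces, with the minimal weak upper gradient $g_u$ in the role of $|\nabla u|$.

This note gives a new proof of a theorem of Masson and Parviainen \cite[Theorem 5.2]{MP}, stated below as Theorem \ref{main}. It says that $g_u$ is integrable to a power $2+\eps$ up to the parabolic boundary, provided that $X\setminus\Om$ is uniformly $2$-thick and the boundary data are slightly better than square integrable. As in \cite{MP}, we pass through a reverse H\"older inequality. We reach it more directly, in three respects.

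The main change is at the lateral boundary. There the proof in \cite{MP} rests on the deep theorem that a uniformly $2$-thick set is uniformly $q$-thick for some $q<2$. We do not need this theorem. For a function $v$ vanishing on a $2$-thick set that meets $B_{3\rho}$, one logarithmic test function for the capacity gives
\begin{equation}\label{intro}
\fint_{B_{5\rho}}v^2\,d\mu\le\frac cN\,\rho^2\fint_{B_{7\tau\rho}}g_v^2\,d\mu
+c\,4^N\fint_{B_{5\rho}}|v-v_{B_{5\rho}}|^2\,d\mu
\end{equation}
for every positive integer $N$, with fixed constants $c$ and $\tau$. The first term on the right is harmless in a reverse H\"older inequality, and the second is the one that occurs in the interior. Secondly, since small multiples of the energy are harmless, we place the cutoff on the best of $N$ annuli instead of iterating. Thirdly, we continue the function to negative times by its initial value and absorb that value into an ordinary right hand side. One energy estimate then serves for all cylinders, and the standard form of Gehring's lemma suffices.

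Besides the basic theory of Newtonian spaces and doubling measures, we quote only the improved Poincar\'e inequality \eqref{poincare} and the lower bound \eqref{capball} for the capacity of a ball. Both concern the space $X$ alone, and both are also used in \cite{MP}. Everything else, including Gehring's lemma, is proved here.

Quasiminimizers were introduced by Giaquinta and Giusti \cite{GG} and brought to metric spaces by Kinnunen and Shanmugalingam \cite{KS}. Higher integrability by way of reverse H\"older inequalities goes back to Gehring \cite{Geh} and to Giaquinta and Modica \cite{GM}. The parabolic version is due to Giaquinta and Struwe \cite{GS}, whose weighted means and interpolation in time we use. For parabolic quasiminimizers, the global Euclidean theorem is in \cite{Par} and the local metric theorem in \cite{MMPP}; other growth exponents are treated in \cite{FH}.

The self-improvement of thickness is due to Lewis \cite{Lew} and, in metric spaces, to Bj\"orn, MacManus and Shanmugalingam \cite{BMS}. It has been the customary tool for boundary higher integrability since \cite{KK}; see \cite{MSSS,BRS} for recent instances. Lehrb\"ack, Tuominen and V\"ah\"akangas \cite{LTV} gave a more elementary but still long proof of it, through the self-improvement of local Hardy inequalities. The closest relative of \eqref{intro} that we know is Wannebo's proof of Hardy's inequality \cite{Wan}, see also \cite[Section 5]{KLT}, which likewise sums a boundary Poincar\'e inequality over dyadic layers. A factor $1/N$ is gained by averaging $N$ truncations in the work of Keith and Zhong \cite{KZ}, and the choice of a good annulus is De Giorgi's slicing device. Our treatment of the initial value adapts a trick from \cite[Section 2]{ABES}.

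\section{Preliminaries}

\subsection{Doubling measure and notation}
Let $(X,d)$ be a complete metric space with a Borel measure $\mu$ such that $0<\mu(B_{2r}(x))\le c_\mu\,\mu(B_r(x))<\infty$ for all open balls, where $c_\mu>1$. With $s=\log_2c_\mu$ we have
\begin{equation}\label{doubling}
\mu(B_R(x_0))\le c_\mu^2(R/r)^s\mu(B_r(x))\qquad\text{if }x\in B_R(x_0),\ 0<r\le R.
\end{equation}
For $z=(x,t)\in X\times\R$ we write
\[
\Lambda_r(t)=(t-r^2/2,\,t+r^2/2),\qquad Q_r(z)=B_r(x)\times\Lambda_r(t),\qquad d\nu=d\mu\,dt.
\]
The cylinders $Q_r(z)$ are the balls of the metric
\[
d_{\rm par}((x,t),(x',t'))=\max\{d(x,x'),\sqrt{2|t-t'|}\},
\]
and they satisfy \eqref{doubling} for the measure $\nu$ with the exponent $n=s+2$. Hence Lebesgue's differentiation theorem and the $5r$-covering lemma apply to them. A barred integral is an average, and $v_B=\fint_Bv\,d\mu$. Centers are omitted when they are clear.

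\subsection{Upper gradients and Newtonian spaces}
We follow \cite{BB}. For an open set $D\subset X$, the Banach space $N^{1,2}(D)$ consists of the functions $v\in L^2(D)$ with an upper gradient in $L^2(D)$. Its norm is $\|v\|_2+\|g_v\|_2$, where $g_v$ is the minimal $2$-weak upper gradient. The closed subspace $N^{1,2}_0(D)$ consists of the functions whose zero extension lies in $N^{1,2}(X)$, and these are always so extended. Almost everywhere,
\[
g_{v+w}\le g_v+g_w,\qquad g_{vw}\le|v|g_w+|w|g_v,\qquad g_v=g_w\ \text{ on }\{v=w\},
\]
and $g_v$ is at most the Lipschitz constant of $v$.

\subsection{Poincar\'e's inequality and capacity}
We assume the weak $(1,2)$-Poincar\'e inequality
\[
\fint_{B_r}|v-v_{B_r}|\,d\mu\le c_P\,r\Big(\fint_{B_{\lambda r}}g_v^2\,d\mu\Big)^{1/2},\qquad v\in N^{1,2}(X).
\]
Then $\Lip_c(D)$, the class of Lipschitz functions with compact support in $D$, is dense in $N_0^{1,2}(D)$ \cite[Theorem 4.8]{Sha}. By the theorem of Keith and Zhong \cite{KZ}, the exponent $2$ in the Poincar\'e inequality may be replaced, with new constants, by any $q<2$ close enough to $2$. We fix such a $q\in(1,2)$ with
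\begin{equation}\label{q}
s(2-q)\le q.
\end{equation}
Since $q>2s/(s+2)$, the Sobolev--Poincar\'e inequality \cite[Theorem 5.1]{HK} yields
\begin{equation}\label{poincare}
\fint_{B_r}|v-v_{B_r}|^2\,d\mu\le c\,r^2\Big(\fint_{B_{\tau r}}g_v^q\,d\mu\Big)^{2/q}
\le c\,r^2\fint_{B_{\tau r}}g_v^2\,d\mu .
\end{equation}
Here $q$, $c$ and $\tau\ge1$ depend only on $c_\mu,c_P,\lambda$. After a cutoff and an enlargement of $\tau$, this holds for all $v\in N^{1,2}(B_{\tau r})$.

The capacity $\capa(E,D)$ is the infimum of $\int_Dg_v^2\,d\mu$ over all $v\in N_0^{1,2}(D)$ with $v\ge1$ on $E$. By \cite[Proposition 6.16]{BB},
\begin{equation}\label{capball}
\mu(B_r)\le c\,r^2\capa(B_r,B_{2r})\qquad\text{for }0<r<\tfrac18\diam X .
\end{equation}

\begin{definition}
A set $E\subset X$ is \emph{uniformly $2$-thick}, with constants $\delta,\rho_0>0$, if
\[
\capa(E\cap B_r(x),B_{2r}(x))\ge\delta\capa(B_r(x),B_{2r}(x))
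\]
for all $x\in E$ and $0<r<\rho_0$. We always take $\rho_0\le\frac18\diam X$.
\end{definition}

\subsection{Parabolic quasiminimizers}
Let $\Om\subset X$ be open and $\Om_T=\Om\times(0,T)$. Spaces such as $L^2(0,T;N^{1,2}(\Om))$ are Bochner spaces, and upper gradients are taken in the space variable.

\begin{definition}
Let $\alpha>0$ and $K\ge1$. We call $u\in L^2(0,T;N^{1,2}(\Om))$ a \emph{parabolic quasiminimizer} if
\begin{equation}\label{qmin}
\alpha\int_{\{\phi\ne0\}}u\,\partial_t\phi\,d\nu+\int_{\{\phi\ne0\}}g_u^2\,d\nu\le K\int_{\{\phi\ne0\}}g_{u+\phi}^2\,d\nu
\end{equation}
for every Lipschitz function $\phi$ with compact support in $\Om_T$.
\end{definition}

The definition in \cite{MP} allows an integrand $F$ with $c_1g^2\le F(x,t,g)\le c_2g^2$ and a constant $K'$. It implies \eqref{qmin} with $\alpha=1/c_1$ and $K=K'c_2/c_1$.

Write $u^\xi(x,t)=u(x,t-\xi)$ and $u_h=\int\zeta_h(\xi)u^\xi\,d\xi$, where $\zeta_h$ is a standard mollifier supported in $(-h,h)$. Mollification removes the need for regularity in time of the test function.

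\begin{lemma}[Test functions]\label{test}
Let $U=D\times(t_1,t_2)$, where $D\subset\Om$ is open and bounded and $h<t_1<t_2<T-h$. Then every $\phi\in L^2(t_1,t_2;N_0^{1,2}(D))$ satisfies
\[
-\alpha\int_U\phi\,\partial_tu_h\,d\nu\le\int\zeta_h(\xi)\int_U\big(Kg^2_{u^\xi+\phi}-g^2_{u^\xi}\big)\,d\nu\,d\xi .
\]
\end{lemma}

\begin{proof}
Both sides are continuous in $\phi$. By density we may therefore assume that $\phi$ is a finite sum of products of a function in $C_c^\infty(t_1,t_2)$ and a function in $\Lip_c(D)$. Almost everywhere on $\{\phi=0\}$ we have $\partial_t\phi=0$ and $g_{u^\xi+\phi}=g_{u^\xi}$. Since $K\ge1$, testing \eqref{qmin} with $\phi(x,t+\xi)$, $|\xi|<h$, gives
\[
\alpha\int_Uu^\xi\,\partial_t\phi\,d\nu\le\int_U\big(Kg^2_{u^\xi+\phi}-g^2_{u^\xi}\big)\,d\nu .
\]
Integrate against $\zeta_h(\xi)\,d\xi$, and then by parts in $t$.
\end{proof}

\subsection{Standing assumptions}\label{standing}
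We fix a parabolic quasiminimizer $u$, a point $z_0=(x_0,t_0)\in X\times\R$ and $R>0$. The sets $Q_R$, $Q_{2R}$, $B_{2R}$ and $\Lambda_{2R}$ are always centered at this point. We work in one of two settings.
\begin{itemize}
\item[(I)] The set $E=X\setminus\Om$ is uniformly $2$-thick, $\eta\in W^{1,2}(0,T;N^{1,2}(\Om))$, $u(t)-\eta(t)\in N_0^{1,2}(\Om)$ for almost every $t\in(0,T)$, and
\[
\lim_{h\to0}\frac1h\int_0^h\!\!\int_\Om|u-\eta|^2\,d\mu\,dt=0 .
\]
\item[(II)] We have $B_{2R}\subset\Om$, $\eta_0\in N^{1,2}(\Om)$, and
\[
\lim_{h\to0}\frac1h\int_0^h\!\!\int_\Om|u-\eta_0|^2\,d\mu\,dt=0 .
\]
\end{itemize}
Constants $c\ge1$ may change from line to line. They depend only on $c_\mu,c_P,\lambda,\alpha,K$ and, in setting (I), on $\delta$. We call such constants \emph{structural}.

\section{Estimates near the lateral boundary}

In this section $E$ is uniformly $2$-thick, and all functions depend on the space variable only. We begin with a form of Maz'ya's inequality; compare \cite[Proposition 3.2]{Bjo}.

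\begin{lemma}[Poincar\'e with capacity]\label{mazya}
Let $x\in E$ and $0<r<\rho_0$. If $F\in N^{1,2}_{\rm loc}(X)$ equals a constant $b$ on $E$, then
\begin{equation}\label{thick}
b^2\mu(B_r(x))\le c\int_{B_{2r}(x)}(F^2+r^2g_F^2)\,d\mu .
\end{equation}
If $v\in N^{1,2}(X)$ vanishes on $E$, then
\begin{equation}\label{bdry}
\int_{B_{2r}(x)}v^2\,d\mu\le c\,r^2\int_{B_{2\tau r}(x)}g_v^2\,d\mu .
\end{equation}
\end{lemma}

\begin{proof}
Assume $b\neq0$ and let $\varphi=\min\{1,(2-d(\cdot,x)/r)_+\}$. Then $\varphi F/b$ is a competitor for $\capa(E\cap B_r,B_{2r})$, and $g_{\varphi F}\le g_F+|F|/r$. Thus \eqref{thick} follows from thickness and \eqref{capball}. For \eqref{bdry}, take $b=v_{B_{2r}}$ and $F=b-v$ in \eqref{thick}, and use $v^2\le2b^2+2F^2$ and \eqref{poincare}.
\end{proof}

Applying \eqref{thick} a second time, now to a logarithmic cutoff, makes the constant in front of the gradient as small as we like. This is our substitute for the self-improvement of thickness.

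\begin{lemma}[Poincar\'e with a small constant]\label{key}
Let $0<\rho<\rho_0$, and suppose that $B_{3\rho}=B_{3\rho}(x)$ meets $E$. If $v\in N^{1,2}(X)$ vanishes on $E$, then for every integer $N\ge1$,
\[
\fint_{B_{5\rho}}v^2\,d\mu\le\frac cN\,\rho^2\fint_{B_{7\tau\rho}}g_v^2\,d\mu+c\,4^N\fint_{B_{5\rho}}|v-v_{B_{5\rho}}|^2\,d\mu .
\]
\end{lemma}

\begin{proof}
For $k\ge1$ let $r_k=2^{-k}\rho$ and $S_k=\{\dist(\cdot,E)<r_k\}$. Take a maximal $r_k$-separated subset $\{x_i\}$ of $E\cap B_{6\rho}$. The balls $B_{2r_k}(x_i)$ cover $S_k\cap B_{5\rho}$. The balls $B_{2\tau r_k}(x_i)$ lie in $B_{7\tau\rho}$ and, by doubling, have bounded overlap. Summing \eqref{bdry} over $i$ gives
\begin{equation}\label{layer}
4^k\int_{S_k\cap B_{5\rho}}v^2\,d\mu\le c\,\rho^2\int_{B_{7\tau\rho}}g_v^2\,d\mu .
\end{equation}
Now set
\[
\psi=\frac1N\sum_{k=1}^N\Big(1-\frac{\dist(\cdot,E)}{r_k}\Big)_+,\qquad W=\psi^2+\rho^2g_\psi^2 .
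\]
Then $\psi=1$ on $E$, and both $\psi$ and $\rho g_\psi$ are at most $N^{-1}\sum_{k=1}^N2^k\chi_{S_k}$. At each point this sum is at most twice its largest term, so
\begin{equation}\label{W}
W\le\frac8{N^2}\sum_{k=1}^N4^k\chi_{S_k}\le c\,4^N .
\end{equation}
Let $b=v_{B_{5\rho}}$. Apply \eqref{thick} to $F=b\psi$, with radius $\rho$ and center in $E\cap B_{3\rho}$. Using doubling, and then \eqref{W} and \eqref{layer}, we get
\begin{align*}
b^2\mu(B_{5\rho})\le c\int_{B_{5\rho}}b^2W\,d\mu
&\le c\int_{B_{5\rho}}v^2W\,d\mu+c\int_{B_{5\rho}}|v-b|^2W\,d\mu\\
&\le\frac cN\,\rho^2\int_{B_{7\tau\rho}}g_v^2\,d\mu+c\,4^N\int_{B_{5\rho}}|v-b|^2\,d\mu .
\end{align*}
Since $v^2\le2b^2+2|v-b|^2$, the lemma follows.
\end{proof}

\section{Estimates in all cylinders}

We first introduce notation common to the two settings. In setting (I), put $\ell=\min\{R,\rho_0\}$ and $v_0=0$. In setting (II), put $\ell=R$, $v_0=\eta_0$ and $\eta=0$. Let $\gamma=(\fint_{B_{2R}}g_{v_0}^q\,d\mu)^{1/q}$, and define $v$, $g$ and $f\ge0$ on $\Om\times\R$ by
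\[
\begin{array}{l|ccc}
 & v & g & f\\ \hline
t<0 & v_0 & 0 & \big(\gamma^{2-q}g_{v_0}^q\,R\,|t|^{-1/2}\big)^{1/2}\\[2pt]
0<t<T & u-\eta & g_{u-\eta} & g_\eta+\ell\,|\partial_t\eta|\\[2pt]
t>T & 0 & 0 & 0
\end{array}
\]
All three are zero outside $\Om\times\R$. Note that $g,f\in L^2(Q_{2R})$. In setting (I), for almost every $t\in\R$ the function $v(t)$ lies in $N^{1,2}(X)$, vanishes on $E$, and has minimal weak upper gradient $g(\cdot,t)$.

We call a cylinder $Q_r(z)$ \emph{admissible} if $Q_r(z)\subset Q_{2R}$ and $r\le\ell$. In this section the remaining balls and cylinders are centered at $z=(x,t_z)$, and
\[
\omega_r(t)=\frac1{r^2}\fint_{B_r}|v(t)-v(t)_{B_r}|^2\,d\mu .
\]

The energy estimate holds on the whole time axis, so that cylinders crossing $t=0$ or $t=T$ need no further attention.

\begin{lemma}[Energy estimate]\label{energy}
Let $Q_{3\rho}$ be admissible, let $\rho<\sigma\le2\rho$, and let $\varphi$ be a Lipschitz function on $X$ with $\chi_{B_\rho}\le\varphi\le\chi_{B_\sigma}$. Put
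\[
a(t)=\frac{\int\varphi\,v(t)\,d\mu}{\int\varphi\,d\mu}\quad\text{if }B_{3\rho}\subset\Om,\qquad a(t)=0\quad\text{otherwise},
\]
and let $w=v-a$ and $m(t)=\int\varphi\,w(t)^2\,d\mu$. Then for all real $t_1<t_2$ outside a null set,
\begin{multline*}
m(t_2)+\int_{t_1}^{t_2}\!\!\int_{B_\sigma}g^2\,d\nu\\
\le c\,m(t_1)+c\int_{t_1}^{t_2}\!\!\int_{B_\sigma}\big((1-\varphi)g^2+(g_\varphi^2+\rho^{-2})w^2+f^2\big)\,d\nu .
\end{multline*}
\end{lemma}

\begin{proof}
Assume first that $0<t_1<t_2<T$ are Lebesgue points of $t\mapsto v(t)\in L^2(\Om)$. Let $D=B_\sigma\cap\Om$ and $U=D\times(t_1,t_2)$. The case $B_{3\rho}\not\subset\Om$ occurs only in setting (I), where $v(t)\in N_0^{1,2}(\Om)$. So in both cases $\varphi w\in L^2(0,T;N_0^{1,2}(D))$, and we may take $\phi=-\varphi w_h$ in Lemma \ref{test}. We have $u_h=w_h+a_h+\eta_h$ and, by the choice of $a$, $a_h'\int\varphi w_h\,d\mu=0$. Hence
\[
-\int_U\phi\,\partial_tu_h\,d\nu=\frac12\Big[\int\varphi\,w_h^2\,d\mu\Big]_{t_1}^{t_2}+\int_U\varphi\,w_h\,\partial_t\eta_h\,d\nu .
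\]
As $h\to0$ and $|\xi|<h$, we have $u^\xi\to u$ and $\varphi w_h\to\varphi w$ in $L^2(t_1,t_2;N^{1,2}(D))$. Also $\partial_t\eta_h\to\partial_t\eta$ in $L^2(U)$ and $w_h(t_i)\to w(t_i)$ in $L^2(D)$. Therefore
\[
\frac\alpha2\,m(t_2)+\int_Ug_u^2\,d\nu\le\frac\alpha2\,m(t_1)+K\int_Ug_{u-\varphi w}^2\,d\nu+\alpha\int_U|w||\partial_t\eta|\,d\nu .
\]
Since $u-\varphi w=\eta+a+(1-\varphi)w$ and $\rho\le\ell$, on $U$ we have
\[
g_{u-\varphi w}\le f+(1-\varphi)g+g_\varphi|w|,\qquad g\le g_u+f,\qquad|w||\partial_t\eta|\le\rho^{-2}w^2+f^2 .
\]
This proves the claim for times in $(0,T)$.

For the other times, recall that $g=0$ outside $\Om_T$, that $m$ is constant for $t<0$, and that $m=0$ for $t>T$. There is thus nothing to prove if $t_2<0$ or $t_1>T$. If $t_1<0<t_2<T$, the initial condition provides Lebesgue points $t'\downarrow0$ with $v(t')\to v_0$ in $L^2(\Om)$. Then $m(t')\to m(t_1)$, and we pass to the limit in the estimate on $(t',t_2)$. If $t_1<T<t_2$, we use the estimate on $(t_1,t')$, discard $m(t')$, and let $t'\uparrow T$.
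\end{proof}

Next we choose the cutoff. Lemma \ref{key} enters here, and after this step the position of the cylinder relative to the lateral boundary plays no role. Constants $c_\theta$ are allowed to depend also on $\theta$.

\begin{lemma}[Caccioppoli]\label{cacc}
If $0<\theta\le1$ and $Q_{7\tau\rho}$ is admissible, then
\[
\esssup_{\Lambda_\rho}\omega_\rho+\fint_{Q_\rho}g^2\,d\nu
\le\theta\fint_{Q_{7\tau\rho}}g^2\,d\nu+c_\theta\fint_{\Lambda_{5\rho}}\omega_{5\rho}\,dt+c\fint_{Q_{2\rho}}f^2\,d\nu .
\]
\end{lemma}

\begin{proof}
Let $N\ge1$ be an integer. For one of the radii $\sigma=\rho+j\rho/N$, $j=1,\dots,N$, the shell $(B_\sigma\setminus B_{\sigma-\rho/N})\times\Lambda_{2\rho}$ carries at most the fraction $1/N$ of $\int_{Q_{2\rho}}g^2\,d\nu$. We use Lemma \ref{energy} with this $\sigma$ and with
\[
\varphi=\min\{1,N\rho^{-1}(\sigma-d(\cdot,x))_+\}.
\]
Average over the times $t_1\in\Lambda_{2\rho}$ that precede $\Lambda_\rho$, and let $t_2$ range over the rest of $\Lambda_{2\rho}$. Since $\nu(Q_\rho)\,\omega_\rho(t)\le m(t)$, division by $\nu(Q_\rho)$ gives
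\begin{equation}\label{pre}
\esssup_{\Lambda_\rho}\omega_\rho+\fint_{Q_\rho}g^2\,d\nu
\le c\fint_{Q_{2\rho}}\Big(\frac{g^2}N+\frac{N^2w^2}{\rho^2}+f^2\Big)\,d\nu .
\end{equation}
For almost every $t$ we also have
\begin{equation}\label{wbound}
\frac1{\rho^2}\fint_{B_{2\rho}}w^2\,d\mu\le\frac c{N^3}\fint_{B_{7\tau\rho}}g^2\,d\mu+c\,4^{N^3}\omega_{5\rho}(t).
\end{equation}
Indeed, if $B_{3\rho}\not\subset\Om$, then $w=v$, and this follows from Lemma \ref{key} with $N^3$ in place of $N$. If $B_{3\rho}\subset\Om$, Jensen's inequality gives $|a-v_{B_{5\rho}}|^2\le c\rho^2\omega_{5\rho}$, so the left side of \eqref{wbound} is at most $c\,\omega_{5\rho}$. Insert \eqref{wbound} into \eqref{pre} and take $N$ large.
\end{proof}

It remains to estimate the time average of $\omega_{5\rho}$. We interpolate between the supremum bound just obtained and Poincar\'e's inequality.

\begin{lemma}[Reverse H\"older inequality]\label{rh}
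Let $A=35\tau$. If $0<\theta\le1$ and $Q_{A\rho}$ is admissible, then
\[
\fint_{Q_\rho}g^2\,d\nu\le\theta\fint_{Q_{A\rho}}g^2\,d\nu+c_\theta\Big(\fint_{Q_{A\rho}}g^q\,d\nu\Big)^{2/q}+c_\theta\fint_{Q_{A\rho}}f^2\,d\nu .
\]
\end{lemma}

\begin{proof}
We may assume that $\Lambda_\rho$ contains a positive time, since otherwise the left side vanishes. For $r\in\{5\rho,25\rho\}$ and almost every $t\in\Lambda_r$ we claim that
\begin{equation}\label{slice}
\omega_r(t)\le c\Big(\fint_{B_{\tau r}}g^q\,d\mu\Big)^{2/q}+c\fint_{B_{\tau r}}f^2\,d\mu .
\end{equation}
For $t>0$ this follows from \eqref{poincare}. If $t<0$, then $|t|\le r^2$. Moreover $\fint_{B_{\tau r}}g_{v_0}^q\,d\mu\le c(R/r)^s\gamma^q$ by \eqref{doubling}. So \eqref{poincare} and \eqref{q} give
\[
\omega_r(t)\le c\Big(\fint_{B_{\tau r}}g_{v_0}^q\,d\mu\Big)^{2/q}
\le c\,\gamma^{2-q}\,\frac Rr\fint_{B_{\tau r}}g_{v_0}^q\,d\mu\le c\fint_{B_{\tau r}}f^2\,d\mu,
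\]
and \eqref{slice} is proved.

Let $H=\fint_{Q_{A\rho}}(g^2+f^2)\,d\nu$. By \eqref{slice} and H\"older's inequality, $\fint_{\Lambda_{25\rho}}\omega_{25\rho}\,dt\le cH$. Lemma \ref{cacc}, with radius $5\rho$ and $\theta=1$, then shows that $\omega_{5\rho}\le cH$ almost everywhere on $\Lambda_{5\rho}$. We combine this with \eqref{slice} for $r=5\rho$, using $\min\{H,y^{2/q}\}\le H^{1-q/2}y$ for $y\ge0$, and integrate in time:
\[
\fint_{\Lambda_{5\rho}}\omega_{5\rho}\,dt\le cH^{1-q/2}\fint_{Q_{A\rho}}g^q\,d\nu+c\fint_{Q_{A\rho}}f^2\,d\nu .
\]
Inserting this into Lemma \ref{cacc} and using Young's inequality, we obtain
\[
\fint_{Q_\rho}g^2\,d\nu\le c\,\theta H+c_\theta\Big(\fint_{Q_{A\rho}}g^q\,d\nu\Big)^{2/q}+c_\theta\fint_{Q_{A\rho}}f^2\,d\nu .
\]
Replacing $\theta$ by $\theta/c$ gives the claim.
\end{proof}

\section{Global higher integrability}

Lemma \ref{rh} is the hypothesis of the usual Gehring lemma. The next result and its proof are therefore not new, and we include them for completeness. The argument is that of \cite{Geh,GM}, localized by a distance weight; compare \cite{Iwa} and \cite[Theorem 5.1]{MP}.

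\begin{lemma}[Gehring]\label{gehring}
There is a structural constant $\eps_0\in(0,2-q)$ such that, for $p=2+\eps$ with $0<\eps\le\eps_0$,
\[
\Big(\fint_{Q_R}g^p\,d\nu\Big)^{1/p}\le c\Big(\frac R\ell\Big)^{n/2}
\bigg[\Big(\fint_{Q_{2R}}g^2\,d\nu\Big)^{1/2}+\Big(\fint_{Q_{2R}}f^p\,d\nu\Big)^{1/p}\bigg].
\]
\end{lemma}

\begin{proof}
Redefine $f=0$ outside $Q_{2R}$, and put
\[
r(z)=\min\{\ell,(2R-d_{\rm par}(z,z_0))_+\},\qquad G=(r/R)^{n/2}g .
\]
The function $r$ is $1$-Lipschitz, equals $\ell$ on $Q_R$, and vanishes outside $Q_{2R}$. Let $z\in Q_{2R}$. If $2A\rho\ge r(z)$, then $r\le(2A+1)\rho'$ on $Q_\rho(z)$, where $\rho'=\min\{\rho,R\}$. By \eqref{doubling} for cylinders,
\begin{equation}\label{large}
\fint_{Q_\rho(z)}G^2\,d\nu\le\frac{c\,(\rho'/R)^n}{\nu(Q_{\rho'}(z))}\int_{Q_{2R}}g^2\,d\nu\le c\fint_{Q_{2R}}g^2\,d\nu=:\beta_0^2 .
\end{equation}
If $2A\rho<r(z)$, then $Q_{A\rho}(z)$ is admissible, and $r(z)/2\le r\le3r(z)/2$ on it. Lemma \ref{rh} with $\theta=3^{-n-1}$ gives, for a structural constant $b\ge1$,
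\begin{equation}\label{small}
\fint_{Q_\rho}G^2\,d\nu\le\frac13\fint_{Q_{A\rho}}G^2\,d\nu+b\Big(\fint_{Q_{A\rho}}G^q\,d\nu\Big)^{2/q}+b\fint_{Q_{A\rho}}f^2\,d\nu .
\end{equation}

Let $\beta>\beta_0$, and let $z$ be a Lebesgue point of $G^2$ with $G(z)>\beta$. The set of radii $\rho$ with $\fint_{Q_\rho(z)}G^2\,d\nu>\beta^2$ is nonempty, and by \eqref{large} all of them satisfy $2A\rho<r(z)$. Choose such a $\rho$ larger than half of their supremum. Then the averages of $G^2$ over $Q_{A\rho}(z)$ and $Q_{5A\rho}(z)$ are at most $\beta^2$. Put $\kappa=1/(6b)$ and
\[
\Phi_\beta=\beta^{2-q}G^q\chi_{\{G>\kappa\beta\}}+f^2\chi_{\{f>\kappa\beta\}} .
\]
By \eqref{small} and H\"older's inequality,
\[
\frac23\beta^2\le b\fint_{Q_{A\rho}}(\beta^{2-q}G^q+f^2)\,d\nu\le\frac13\beta^2+b\fint_{Q_{A\rho}}\Phi_\beta\,d\nu .
\]
Consequently
\[
\int_{Q_{5A\rho}}G^2\,d\nu\le c\,\beta^2\nu(Q_{A\rho})\le c\int_{Q_{A\rho}}\Phi_\beta\,d\nu .
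\]
Applying the $5r$-covering lemma to the cylinders $Q_{A\rho}(z)$, we get
\begin{equation}\label{level}
\int_{\{G>\beta\}}G^2\,d\nu\le c\int\Phi_\beta\,d\nu\qquad\text{for all }\beta>\beta_0 .
\end{equation}

Let $0<\eps\le1$, $M>\beta_0$ and $G_M=\min\{G,M\}$. Pointwise,
\begin{align*}
G_M^\eps&\le\beta_0^\eps+\int_{\beta_0}^M\eps\beta^{\eps-1}\chi_{\{G>\beta\}}\,d\beta,\\
\int_0^M\eps\beta^{\eps-1}\Phi_\beta\,d\beta&\le\frac\eps{2-q}\,G^q\Big(\frac{G_M}\kappa\Big)^{2-q+\eps}+f^2\Big(\frac f\kappa\Big)^\eps
\le c\,\eps\,G^2G_M^\eps+cf^p .
\end{align*}
So \eqref{level} and Fubini's theorem yield
\[
\int G^2G_M^\eps\,d\nu\le\beta_0^\eps\int G^2\,d\nu+c\,\eps\int G^2G_M^\eps\,d\nu+c\int f^p\,d\nu .
\]
The left side is finite. If $c\,\eps\le1/2$, we may absorb the middle term and let $M\to\infty$. Since $\int G^2\,d\nu\le\nu(Q_{2R})\beta_0^2$, this gives
\[
\int G^p\,d\nu\le2\,\nu(Q_{2R})\beta_0^p+c\int_{Q_{2R}}f^p\,d\nu .
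\]
Finally, $G=(\ell/R)^{n/2}g$ on $Q_R$.
\end{proof}

We can now state and prove the theorem. In its statement $g_u$, $g_\eta$ and $\partial_t\eta$ are taken to be zero outside $\Om_T$, so that $\fint_{Q}$ stands for $\nu(Q)^{-1}\int_{Q\cap\Om_T}$.

\begin{theorem}[Global higher integrability]\label{main}
Let $X$ be a complete metric space with a doubling measure and a weak $(1,2)$-Poincar\'e inequality, and let $u\in L^2(0,T;N^{1,2}(\Om))$ be a parabolic quasiminimizer. There are structural constants $q\in(1,2)$, $\eps_0\in(0,2-q)$ and $c$ such that the following holds for every cylinder $Q_R\subset X\times\R$ and every $p=2+\eps$ with $0<\eps\le\eps_0$.

In setting {\rm(I)} of Section \ref{standing},
\begin{multline}\label{mainI}
\Big(\fint_{Q_R}g_u^p\,d\nu\Big)^{1/p}\le c\max\Big\{1,\frac R{\rho_0}\Big\}^{n/2}
\bigg[\Big(\fint_{Q_{2R}}g_u^2\,d\nu\Big)^{1/2}\\
+\Big(\fint_{Q_{2R}}g_\eta^p\,d\nu\Big)^{1/p}
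+\min\{R,\rho_0\}\Big(\fint_{Q_{2R}}|\partial_t\eta|^p\,d\nu\Big)^{1/p}\bigg].
\end{multline}
In setting {\rm(II)}, that is, when $B_{2R}\subset\Om$ and only the initial value $\eta_0\in N^{1,2}(\Om)$ is prescribed,
\begin{equation}\label{mainII}
\Big(\fint_{Q_R}g_u^p\,d\nu\Big)^{1/p}\le c\Big(\fint_{Q_{2R}}g_u^2\,d\nu\Big)^{1/2}
+c\Big(\fint_{B_{2R}}g_{\eta_0}^{q+\eps}\,d\mu\Big)^{1/(q+\eps)} .
\end{equation}
\end{theorem}

\begin{proof}
In setting (I) we have $R/\ell=\max\{1,R/\rho_0\}$, $f=g_\eta+\ell|\partial_t\eta|$ and $|g-g_u|\le g_\eta$. Hence \eqref{mainI} follows from Lemma \ref{gehring} and H\"older's inequality.

In setting (II) we have $\ell=R$ and $g=g_u$, and $f$ vanishes for $t>0$. Since $p\le3$, wherever the interval $\Lambda_{2R}$ lies,
\[
\fint_{\Lambda_{2R}}(R^2/|t|)^{p/4}\,dt\le\frac1{2R^2}\int_0^{2R^2}(R^2/t)^{p/4}\,dt\le c .
\]
As $q\le qp/2\le q+\eps$, H\"older's inequality gives
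\[
\Big(\fint_{Q_{2R}}f^p\,d\nu\Big)^{1/p}\le c\,\gamma^{1-q/2}\Big(\fint_{B_{2R}}g_{\eta_0}^{qp/2}\,d\mu\Big)^{1/p}
\le c\Big(\fint_{B_{2R}}g_{\eta_0}^{q+\eps}\,d\mu\Big)^{1/(q+\eps)} .
\]
Now \eqref{mainII} follows from Lemma \ref{gehring}.
\end{proof}

\begin{remark}
Theorem \ref{main} contains both assertions of \cite[Theorem 5.2]{MP}, where the dependence of the constants on $\alpha$ and $\delta$ is left implicit. Thickness persists when $\rho_0$ is decreased, so we may take $\rho_0\le1$ and drop the factor $\min\{R,\rho_0\}$. If $\eta\in W^{1,2+\eps'}(0,T;N^{1,2+\eps'}(\Om))$, the right side of \eqref{mainI} is finite for $\eps<\eps'$, $\eps\le\eps_0$. Thus \eqref{mainI} is the first assertion of that theorem, without its additional term involving $g_\eta(\cdot,0)$. The second assertion is \eqref{mainII}, with $\eta_0=\eta(\cdot,0)$ if $\eta$ is given. The linear local convexity of $X$, assumed in \cite{MP} in order to apply \cite{BMS}, has not been used. That it is dispensable can also be seen from \cite{LTV}.
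\end{remark}

\end{document}
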